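\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,enumerate,tikz-cd}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\De}{\operatorname{D}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\Ma}{\operatorname{Ma}}
\newcommand{\Co}{\operatorname{C}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\demo}{\leavevmode\unskip\nobreak\hfill\quad$\triangle$}

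\title[A short proof for spectral LMI]{A short proof of Kummer's theorem on spectral linear matrix inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary: 15A39, 90C22; Secondary: 20C30, 14P10}

\begin{abstract}
Kummer showed that a permutation equivariant linear matrix inequality in the eigenvalues of a symmetric matrix defines a spectrahedron, provided that only partitions with at most two rows are involved. We give a short proof. The required pencil is given by one formula, and its correctness follows from Pieri's rule and Schur's lemma. The argument also covers Hermitian matrices. We include a complete derivation of the main application, the spectrahedrality of all derivative relaxations of the positive semidefinite cone.
\end{abstract}
\maketitle

\section{Introduction}
Let $h\in\R[x_1,\ldots,x_m]$ be homogeneous and let $e\in\R^m$ satisfy $h(e)>0$. One calls $h$ \emph{hyperbolic} with respect to $e$ when $t\mapsto h(te-a)$ is real-rooted for each $a\in\R^m$. The points $a$ for which none of these roots is negative form the \emph{hyperbolicity cone} $\Co(h,e)$. If $A(x)$ is a real symmetric matrix of linear forms, then $\{a:\,A(a)\succeq0\}$ is called a \emph{spectrahedral cone}. When $A(e)$ is positive definite, this set equals $\Co(\det A(x),e)$.

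The Generalized Lax Conjecture predicted that all hyperbolicity cones arise like this. This is the case in three variables \cite{hv} and, by a recent preprint, for strictly hyperbolic polynomials \cite{strict}, while the preprint \cite{openai} presents a counterexample to the general statement. A natural family to consider is that of the iterated directional derivatives $\De_e^k\det A(x)$, which are hyperbolic by Rolle's theorem. For diagonal $A(x)$ their cones were shown to be spectrahedral by Sanyal \cite{sanyal} when $k=1$ and by Br\"and\'en \cite{branden} for all $k$. For arbitrary $A(x)$ the case $k=1$ is due to Saunderson \cite{saunderson} and the general case to Kummer \cite{kummer}.

\begin{thm*}[Kummer]
Let $A(x)$ have size $n$, let $A(e)$ be positive definite and let $0\leq k<n$. Then $\Co(\De_e^k\det A(x),e)$ has a spectrahedral representation of size at most $\binom{n}{k+1}^2\leq n^{2k+2}$.
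\end{thm*}

Kummer derives this from a theorem on \emph{spectral convex sets}. These are the sets
\[\Lambda(S)=\{X\in\Sym_2(\R^n):\,\lambda(X)\in S\},\]
where $\lambda(X)$ lists the eigenvalues of $X$ and $S\subset\R^n$ is convex and stable under permuting coordinates. Sanyal and Saunderson \cite{spectral}, extending a construction from \cite{orbitopes}, proved that $\Lambda(S)$ is a spectrahedron when $S$ is a polyhedron. It is conjectured in \cite{bkm} that this holds whenever $S$ is a spectrahedron. The main theorem of \cite{kummer}, restated below as Theorem~\ref{thm:main}, establishes it for cones that are described by an equivariant pencil on a so-called short representation of the symmetric group.

The purpose of this note is to give a short proof of that theorem. The only earlier proof that we know of is the original one. It classifies the equivariant pencils in terms of three families of building blocks and constructs a counterpart of each family for the orthogonal group. It then decomposes the resulting modules and compares the bilinear forms piece by piece \cite[\S\S3--4]{kummer}. We need none of these steps. They are replaced by one observation, Lemma~\ref{lem:key}, which lets us treat all pencils by the same formula. No result of \cite{kummer} is used in our proofs.

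\section{Outline}
All representations are real and finite dimensional, and they carry an invariant scalar product. We use it to regard $\Sym_2(V)$ as the space of self-adjoint endomorphisms of $V$, on which the group acts by conjugation. We write $V_\lambda$ for the irreducible representation of the symmetric group $\fS_n$ that belongs to the partition $\lambda$ of $n$.

\begin{Def}[\cite{kummer}]
We call an $\fS_n$-module \emph{short} if it is a direct sum of modules $V_\lambda$ where each $\lambda$ has at most two parts.
\end{Def}

\begin{thm}[{\cite[Thm.~2.2]{kummer}}]\label{thm:main}
Suppose that $V$ is short and that $\varphi:\R^n\to\Sym_2(V)$ is $\fS_n$-linear. For $S=\{a\in\R^n:\,\varphi(a)\succeq0\}$, the cone $\Lambda(S)$ is spectrahedral.
\end{thm}

We keep Kummer's plan of constructing an $\Or(n)$-module $W$ and an $\Or(n)$-linear map $\Phi:\Sym_2(\R^n)\to\Sym_2(W)$, so that only diagonal matrices have to be examined. Write $\varphi(a)=\sum_ia_iA_i$. A first attempt is to replace $a_i$ by the operator $X^{(i)}$ that applies $X$ to the $i$th factor of $(\R^n)^{\otimes n}$. For $X=\diag(a)$ the operator $\sum_iA_i\otimes X^{(i)}$ is block diagonal, with a block $\varphi(a_{f(1)},\ldots,a_{f(n)})$ for every map $f$ from $[n]=\{1,\ldots,n\}$ to itself. The blocks with bijective $f$ are the ones we want. The others contain repeated eigenvalues and need not be positive semidefinite for $a\in S$.

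In Section~\ref{sec:preps} we make two adjustments: we subtract one invariant operator from all the $A_i$, and we restrict to alternating tensors. After that, a repeated eigenvalue contributes nothing to the quadratic form, so it can be exchanged for a missing one. This proves Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:deris} contains the application to derivative cones.

\section{Some representation theory}\label{sec:preps}
Let $\delta_1,\ldots,\delta_n$ be the standard basis of $\R^n$. We fix $V$ and $\varphi$ as in Theorem~\ref{thm:main} and put $A_i=\varphi(\delta_i)$. For $\pi\in\fS_n$ the equivariance of $\varphi$ gives
\begin{equation}\label{eq:equi}
\pi A_i\pi^{-1}=A_{\pi(i)}\qquad\text{and hence}\qquad\sum_{i=1}^na_{\pi(i)}A_i=\pi^{-1}\varphi(a)\pi .
\end{equation}

\subsection{Restriction from $\fS_n$ to $\fS_{n-2}$}
For an $\fS_n$-module $U$ with $n\geq2$, let $U^-$ be the $(-1)$-eigenspace of the transposition $(n-1\;\,n)$. It is an $\fS_{n-2}$-module. We use two textbook facts, see \cite[\S\S4.1--4.3]{fultonharris} or \cite[Ch.~I, (5.17) and \S7]{macdonald}.
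\begin{enumerate}[a)]
\item \emph{Schur's lemma.} The $V_\lambda$ are absolutely irreducible and pairwise nonisomorphic. So $\Hom_{\fS_n}(V_\lambda,V_\mu)$ is one-dimensional if $\lambda=\mu$ and zero otherwise.
\item \emph{Pieri's rule.} The module $V_\lambda^-$ is the direct sum of the $V_\mu$, each taken once, where $\mu$ runs over the partitions whose diagram arises from that of $\lambda$ by deleting two boxes in different rows.
\end{enumerate}
A diagram with two rows leaves no choice in b). Omitting parts equal to zero, we get
\begin{equation}\label{eq:pieri}
V_n^-=0\qquad\text{and}\qquad V_{p,q}^-\cong V_{p-1,q-1}\quad\text{for }p\geq q\geq1.
\end{equation}
The following lemma is the only place where we use that $V$ is short.

\begin{lem}\label{lem:key}
There is an operator $Z\in\Sym_2(V)$ commuting with $\fS_n$ such that the operators $B_i=A_i-Z$ satisfy
\[\langle v,B_iv\rangle=0\quad\text{whenever }(i\;j)v=-v\text{ for some }j\neq i.\]
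\end{lem}

\begin{proof}
We may assume $n\geq2$. We first show that every $\fS_{n-2}$-linear endomorphism of $V^-$ extends to an $\fS_n$-linear endomorphism of $V$. Write $V=\bigoplus_kU_k$ with irreducible $U_k$, so that $V^-=\bigoplus_kU_k^-$. We need each restriction map
\[\Hom_{\fS_n}(U_k,U_l)\to\Hom_{\fS_{n-2}}(U_k^-,U_l^-)\]
to be surjective. If the target is nonzero, then by \eqref{eq:pieri} and Schur's lemma it is one-dimensional and $U_k\cong U_l$. It is then spanned by the restriction of an isomorphism $U_k\to U_l$.

By \eqref{eq:equi} the operator $A_n$ commutes with $\fS_{n-2}$, and hence so does its compression to $V^-$. Extend this compression to an $\fS_n$-linear endomorphism $E$ of $V$ and put $Z=\frac12(E+E^t)$. Then $\langle u,B_nu\rangle=0$ for all $u\in V^-$. Given $v$ with $(i\;j)v=-v$, choose $\pi\in\fS_n$ with $\pi(n)=i$ and $\pi(n-1)=j$. Then $u=\pi^{-1}v$ lies in $V^-$, and $\langle v,B_iv\rangle=\langle u,B_nu\rangle=0$.
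\end{proof}

\subsection{A representation of $\Or(n)$}
For a map $f:[n]\to[n]$ let $\delta_f=\delta_{f(1)}\otimes\cdots\otimes\delta_{f(n)}$. These tensors form an orthonormal basis of $(\R^n)^{\otimes n}$. We write the elements of $V\otimes(\R^n)^{\otimes n}$ as $w=\sum_fw_f\otimes\delta_f$ with $w_f\in V$. The group $\fS_n$ acts on this space by $\pi(v\otimes\delta_f)=\pi v\otimes\delta_{f\circ\pi^{-1}}$, that is, it acts on $V$ and permutes the other $n$ factors. Let
\[W=\{w\in V\otimes(\R^n)^{\otimes n}:\,\pi w=\sgn(\pi)w\text{ for all }\pi\in\fS_n\}.\]
In coordinates, $w$ lies in $W$ exactly when
\begin{equation}\label{eq:alt}
w_{f\circ\pi}=\sgn(\pi)\,\pi^{-1}w_f\quad\text{for all }f\text{ and }\pi.
\end{equation}
We let $g\in\Or(n)$ act on $W$ as $\det(g)\cdot\id\otimes g^{\otimes n}$. By \eqref{eq:alt} we have an isometric embedding
\[\iota:V\to W,\quad v\mapsto\frac1{\sqrt{n!}}\sum_{\pi\in\fS_n}\sgn(\pi)\,\pi^{-1}v\otimes\delta_\pi .\]
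The permutation matrix of $\rho\in\fS_n$ sends $v\otimes\delta_\pi$ to $\sgn(\rho)\,v\otimes\delta_{\rho\pi}$, so it sends $\iota(v)$ to $\iota(\rho v)$. Thus $\iota$ is equivariant for the subgroup $\fS_n\subset\Or(n)$.

This construction is classical: $W$ is the value at $\R^n$ of the Schur functor attached to $V\otimes\sgn$, and $\iota(V)$ is its space of weight $(1,\ldots,1)$. See \cite[\S6.1]{fultonharris} and \cite{gay}. We only need the definitions.

\section{Proof of the main theorem}\label{sec:main}
Let $Z$ and $B_i$ be as in Lemma~\ref{lem:key}. For $X\in\Sym_2(\R^n)$ we define
\begin{equation}\label{eq:Phi}
\Phi(X)=\tr(X)\cdot Z\otimes\id+\sum_{i=1}^nB_i\otimes X^{(i)},
\end{equation}
where $X^{(i)}$ acts as $X$ on the $i$th factor of $(\R^n)^{\otimes n}$ and as the identity on the others. This operator is self-adjoint. Conjugation by $\pi\in\fS_n$ fixes the first term and sends $B_i\otimes X^{(i)}$ to $B_{\pi(i)}\otimes X^{(\pi(i))}$. Hence $\Phi(X)$ preserves $W$, and we obtain a linear map
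\[\Phi:\Sym_2(\R^n)\to\Sym_2(W).\]
It is clear from \eqref{eq:Phi} that $\Phi(gXg^t)=g\Phi(X)g^{-1}$ for $g\in\Or(n)$.

Every map $f:[n]\to[n]$ is injective on the set of those $i$ whose value $f(i)$ is taken only once. So we can choose a permutation $\pi_f\in\fS_n$ that agrees with $f$ on this set.

\begin{prop}\label{prop:identity}
For all $a\in\R^n$ and $w\in W$ we have
\[\langle w,\Phi(\diag(a))w\rangle=\sum_{f:[n]\to[n]}\langle\pi_fw_f,\,\varphi(a)\,\pi_fw_f\rangle .\]
\end{prop}

\begin{proof}
Since $\diag(a)^{(i)}\delta_f=a_{f(i)}\delta_f$, the left-hand side is the sum over all $f$ of
\begin{equation}\label{eq:term}
(a_1+\cdots+a_n)\langle w_f,Zw_f\rangle+\sum_{i=1}^na_{f(i)}\langle w_f,B_iw_f\rangle .
\end{equation}
Suppose that $f(i)\neq\pi_f(i)$. Then $f(i)=f(j)$ for some $j\neq i$. So \eqref{eq:alt} gives $(i\;j)w_f=-w_f$, and $\langle w_f,B_iw_f\rangle=0$ by Lemma~\ref{lem:key}. We may therefore replace every $a_{f(i)}$ in \eqref{eq:term} by $a_{\pi_f(i)}$. As $\sum_ia_i=\sum_ia_{\pi_f(i)}$ and $Z+B_i=A_i$, the result is $\sum_ia_{\pi_f(i)}\langle w_f,A_iw_f\rangle$. By \eqref{eq:equi} this equals $\langle\pi_fw_f,\varphi(a)\pi_fw_f\rangle$.
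\end{proof}

Theorem~\ref{thm:main} now follows in a more precise form.

\begin{thm}\label{thm:psd}
For $X\in\Sym_2(\R^n)$ we have $\Phi(X)\succeq0$ if and only if $\varphi(\lambda(X))\succeq0$.
\end{thm}

\begin{proof}
Since $\Phi$ is $\Or(n)$-linear, we may assume that $X=\diag(a)$. If $\varphi(a)\succeq0$, then $\Phi(X)\succeq0$ by Proposition~\ref{prop:identity}. For the converse take $w=\iota(v)$ in the proposition. Only the $n!$ bijective maps $f$ contribute. For these we have $\pi_f=f$ and $\pi_fw_f=\pm v/\sqrt{n!}$. Hence
\begin{equation}\label{eq:compress}
\langle\iota(v),\Phi(\diag(a))\iota(v)\rangle=\langle v,\varphi(a)v\rangle\quad\text{for all }v\in V,
\end{equation}
and so $\Phi(X)\succeq0$ implies $\varphi(a)\succeq0$.
\end{proof}

\begin{rem}
We also recover the additional structure described in \cite[\S2]{kummer}. The adjoint $P=\iota^t:W\to V$ is surjective and $\fS_n$-linear, and \eqref{eq:compress} says that the following square commutes:
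\[\begin{tikzcd}
\R^n\arrow{r}{\varphi}\arrow{d}[swap]{\diag}&\Sym_2(V)\\
\Sym_2(\R^n)\arrow{r}{\Phi}&\Sym_2(W)\arrow{u}[swap]{M\mapsto PMP^t}
\end{tikzcd}\]
\end{rem}

\begin{rem}
For a complex Hermitian matrix $X$, formula \eqref{eq:Phi} defines a Hermitian operator on $W\otimes\mathbb{C}$, equivariantly for the unitary group. Lemma~\ref{lem:key} extends to $v\in V\otimes\mathbb{C}$ by taking real and imaginary parts, and the two proofs above need no change. Thus the Hermitian matrices with spectrum in $S$ also form a spectrahedral cone.
\end{rem}

\begin{ex}
Let $V=\R^n$ and $\varphi(a)=\diag(a)$. A vector negated by $(i\;j)$ is a multiple of $\delta_i-\delta_j$, so we can take $Z=\frac12\id$. Taking the coefficient of $\delta_1\in V$ identifies $W$ with $\R^n\otimes\wedge^{n-1}\R^n$, and the Hodge star identifies this with the space of $n\times n$ matrices $Y$. The operators $X^{(1)}$ and $X^{(2)}+\cdots+X^{(n)}$ then send $Y$ to $XY$ and to $\tr(X)Y-YX$. Therefore
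\[\Phi(X)Y=\tfrac12(XY+YX).\]
The compression of $\varphi$ to $V_{n-1,1}$ is Sanyal's pencil \cite{sanyal}, and it leads to the compression of $\Phi$ to traceless matrices. On the symmetric ones we get the quadratic form $\tr(YXY)$, which is Saunderson's pencil \cite{saunderson}.\demo
\end{ex}

\section{Derivative cones}\label{sec:deris}
Let $\sigma_d$ be the elementary symmetric polynomial of degree $d$ and let $\one$ be the all-ones vector, both in any number of variables. Let $\Ma_{d,n}$ be the span of the square-free monomials of degree $d$ in $x_1,\ldots,x_n$. This $\fS_n$-module is induced from the trivial representation of $\fS_d\times\fS_{n-d}$. By Young's rule \cite[Cor.~4.39]{fultonharris} it is the direct sum of the $V_{n-i,i}$ with $0\leq i\leq\min(d,n-d)$, so it is short.

To apply the main theorem we need an equivariant pencil on $\Ma_{d,n}$ that describes $\Co(\sigma_{d+1},\one)$. Kummer obtains one by compressing Br\"and\'en's pencil along a kernel vector \cite[Thm.~5.5]{kummer}. For completeness we give a direct verification. The recursion behind it is the one used in \cite{branden}, which goes back to \cite{marcuslopes}, and the polynomial $p_{d,a}$ below plays the role of Kummer's kernel vector.

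Let $0\leq d<n$. For $a\in\R^n$ we write $a^i$ for $a$ with its $i$th entry deleted. If $p\in\Ma_{d,n}$, then $\partial_ip=\partial p/\partial x_i$ only involves the $n-1$ variables other than $x_i$. So we can define quadratic forms $p\mapsto Q_d(a;p)$ on $\Ma_{d,n}$ recursively by $Q_0(a;p)=\sigma_1(a)p^2$ and
\begin{equation}\label{eq:Q}
Q_d(a;p)=\frac1{d+1}\sum_{i=1}^n\Bigl(a_i\bigl(p(\one)-\partial_ip(\one)\bigr)^2+Q_{d-1}(a^i;\partial_ip)\Bigr).
\end{equation}
They are linear in $a$ and invariant under permuting the entries of $a$ and the variables of $p$ simultaneously. Hence they define an $\fS_n$-linear map $\psi:\R^n\to\Sym_2(\Ma_{d,n})$. We will use the identities
\begin{equation}\label{eq:sigma}
\sigma_j(a)=\sigma_j(a^i)+a_i\sigma_{j-1}(a^i),\qquad\sum_{i=1}^na_i\sigma_d(a^i)=(d+1)\sigma_{d+1}(a),
\end{equation}
and the weak form $\sigma_j^2\geq\sigma_{j-1}\sigma_{j+1}$ of Newton's inequalities, which holds at all real points \cite[\S2.22, \S4.3]{hlp}.

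\begin{lem}\label{lem:Q}
Let $0\leq d<n$ and $a\in\R^n$.
\begin{enumerate}[a)]
\item For $p_{d,a}=\sigma_d(a_1x_1,\ldots,a_nx_n)$ we have $Q_d(a;p_{d,a})=\sigma_d(a)\sigma_{d+1}(a)$.
\item If $\sigma_1(a),\ldots,\sigma_d(a)>0$, then $Q_d(a;p)\geq\frac{\sigma_{d+1}(a)}{\sigma_d(a)}\,p(\one)^2$ for all $p\in\Ma_{d,n}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $d$, the case $d=0$ being clear. Let $d\geq1$, fix $i$ and put $s_j=\sigma_j(a^i)$.

a) We have $\partial_ip_{d,a}=a_ip_{d-1,a^i}$ and $p_{d,a}(\one)-\partial_ip_{d,a}(\one)=s_d$. So the $i$th summand in \eqref{eq:Q} equals $a_is_d^2+a_i^2s_{d-1}s_d=a_is_d\,\sigma_d(a)$. Now sum over $i$ and use \eqref{eq:sigma}.

b) For $1\leq j<d$ we have
\[s_j\sigma_j(a)-s_{j-1}\sigma_{j+1}(a)=s_j^2-s_{j-1}s_{j+1}\geq0.\]
Starting from $s_0=1$, this shows successively that $s_1,\ldots,s_{d-1}>0$. Thus the induction hypothesis applies to $a^i$. Put $q=s_d/s_{d-1}$, $u=p(\one)$ and $t=\partial_ip(\one)$. Then $a_i+q=\sigma_d(a)/s_{d-1}>0$, and the $i$th summand in \eqref{eq:Q} is at least
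\[a_i(u-t)^2+qt^2=\frac{a_iqu^2+\bigl((a_i+q)t-a_iu\bigr)^2}{a_i+q}\geq\frac{a_is_d}{\sigma_d(a)}\,u^2.\]
Again we sum over $i$ and use \eqref{eq:sigma}.
\end{proof}

\begin{prop}\label{prop:elem}
For $0\leq d<n$ we have $\Co(\sigma_{d+1},\one)=\{a\in\R^n:\,\psi(a)\succeq0\}$.
\end{prop}

\begin{proof}
The polynomial
\[g_a(t)=\sigma_{d+1}(a+t\one)=\sum_{j=0}^{d+1}\binom{n-j}{d+1-j}\sigma_j(a)\,t^{d+1-j}\]
is real-rooted, being a positive multiple of a derivative of $\prod_i(a_i+t)$. The point $a$ lies in $\Co(\sigma_{d+1},\one)$ exactly when $g_a$ has no positive root. In that case, for every $\epsilon>0$, all roots of $g_{a+\epsilon\one}$ are negative and so all its coefficients are positive. Lemma~\ref{lem:Q}b) gives $\psi(a+\epsilon\one)\succeq0$, and $\psi(a)\succeq0$ follows by continuity. In particular $\psi(\one)\succeq0$.

Conversely, let $\psi(a)\succeq0$. Then $\psi(a+t\one)\succeq0$ for all $t\geq0$. Since $g_a'(t)=(n-d)\sigma_d(a+t\one)$, Lemma~\ref{lem:Q}a) shows that $g_ag_a'\geq0$ on $[0,\infty)$. So $g_a^2$ is nondecreasing there. A root $t_0>0$ would force the nonzero polynomial $g_a$ to vanish on all of $[0,t_0]$, which is impossible.
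\end{proof}

We can now prove the theorem from the introduction.

\begin{cor}
Let $A(x)$ be a real symmetric $n\times n$ matrix of linear forms with $A(e)$ positive definite, and let $0\leq k<n$. Then $\Co(\De_e^k\det A(x),e)$ has a spectrahedral representation of size $\binom{n}{k+1}^2$.
\end{cor}

\begin{proof}
A congruence only multiplies the determinant by a positive constant, so we may assume that $A(e)$ is the identity matrix. Put $d=n-k-1$. Expanding $\det A(x+te)$ in $t$ gives $\De_e^k\det A(x)=k!\,\sigma_{d+1}(\lambda(A(x)))$. Hence $a$ lies in the cone in question exactly when $\lambda(A(a))\in\Co(\sigma_{d+1},\one)$. By Proposition~\ref{prop:elem} and Theorem~\ref{thm:psd}, applied to $V=\Ma_{d,n}$ and $\varphi=\psi$, this is equivalent to $\Phi(A(a))\succeq0$.

It remains to compute $\dim W$. The group $\fS_n$ permutes the monomials in $\Ma_{d,n}$ transitively, and the stabilizer of $x_1\cdots x_d$ is $\fS_d\times\fS_{n-d}$. So an element of $W$ is determined by its coefficient of $x_1\cdots x_d$, and this can be any tensor that is alternating in the first $d$ and in the last $n-d$ factors. Thus $W\cong\wedge^d\R^n\otimes\wedge^{n-d}\R^n$ as a vector space, and its dimension is $\binom nd^2=\binom n{k+1}^2$.
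\end{proof}

\begin{rem}
In \cite[\S5]{kummer} the size is lowered to the dimension of the span of the $d\times d$ minors of a generic symmetric matrix. The same reduction works here. By its proof, Theorem~\ref{thm:psd} remains true after compressing $\Phi$ to the $\Or(n)$-submodule generated by $\iota(V)$. The Hodge star identifies $W$ with the $\Or(n)$-module $\wedge^d\R^n\otimes\wedge^d\R^n$, and it identifies $\iota(V)$ with the span of the compound matrices $\wedge^dY$ of diagonal matrices $Y$. The submodule is therefore spanned by the $\wedge^dY$ with $Y$ symmetric, and so it has the stated dimension.
\end{rem}

\end{document}
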